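\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[The Dancer--Wang expanding Ricci solitons]{A short construction of the Dancer--Wang\\ expanding Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dancer and Wang that
trivial vector bundles over products of positive Einstein manifolds carry
families of complete expanding gradient Ricci solitons.
\end{abstract}

\maketitle

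\setcounter{section}{-1}

\section{\bf Introduction}

A gradient Ricci soliton is a pair $(g,u)$, where $g$ is a complete Riemannian
metric and $u$ is a smooth function with complete gradient field, such that
\begin{equation} \label{soliton}
\ric(g) + \hess(u) + \frac{\epsilon}{2}\, g = 0
\end{equation}
for a constant $\epsilon$. One speaks of an {\em expanding} soliton when
$\epsilon>0$, of a {\em steady} one when $\epsilon=0$, and of a {\em trivial} one
when $\grad u$ is a Killing field.

Dancer and Wang \cite{DW3} proved that $\R^{d_1+1}\times M_2\times\cdots\times M_r$
carries an $r$-parameter family of expanding gradient solitons whenever $d_1>1$
and the $M_i$ are complete Einstein manifolds of positive scalar curvature. The
case $r=1$ goes back to Bryant (see Chapter 1 of \cite{Cetc}) and the case $r=2$
to Gastel and Kronz \cite{GK}. Later $d_1=1$ was added in \cite{BDGW}, and Wink
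\cite{W1} treated all $d_1\geq 1$ together. The proof in \cite{DW3} passes to a
polynomial dynamical system, determines $\omega$-limit sets with the help of a
centre manifold, and checks smoothness one derivative at a time.

The shortest proof we know of is that of Nienhaus and Wink (\cite{NW}, \S 1),
which also allows Einstein constants of any sign; Rajan \cite{Ra} argues along
similar lines in dimension four. Nienhaus and Wink show that the shape operator
of the level hypersurfaces stays positive, and then appeal to three earlier
results. Local existence and smoothness come from Buzano's solution \cite{Bu} of
the singular initial value problem, which extends work of Eschenburg and Wang
\cite{EW}. Concavity of $u$ comes from \cite{BDGW}, where it is obtained from a
third order equation. Completeness comes from Proposition 1.6 of \cite{W2}, which
uses concavity twice, in a Riccati inequality for the mean curvature and in a
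separate estimate for $u$.

In this note we prove the theorem of Dancer and Wang (Theorem \ref{mainthm})
without any of these three results. The only analytic tools are the implicit
function theorem and the basic theory of nonsingular ordinary differential
equations. We put $-u$ on the same footing as the logarithms of the warping
functions, so that all $r+1$ unknowns satisfy equations of the one form
$\ddot x_i+\xi\dot x_i=F_i(x_i)$, where $\xi$ is a positive linear combination of
the velocities $\dot x_j$. This has two consequences. First, the velocities are
positive, while the normal component of (\ref{soliton}) gives
$\dot\xi\leq\epsilon/2$. That one inequality bounds all the unknowns and yields
completeness of both $g$ and $\grad u$. Second, the linearisation at flat space is
triangular and visibly invertible on even power series. The implicit function
theorem and a rescaling then produce solutions which are smooth at the zero
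section from the outset.

Several ingredients are borrowed. The equation for $u$ is Hamilton's conservation
law \cite{Ha}. Its use in place of the normal equation is due to Dancer and Wang
\cite{DW1}, building on an idea of Back (cf.\ \cite{EW}); Lemma \ref{normal} is a
direct verification in our setting. The signs in Lemma \ref{positive} are those
found in \cite{BDGW} and \cite{NW}. Convergent power series solutions of singular
equations have been studied since Briot and Bouquet, and Appleton \cite{Ap}
obtains them for steady solitons by majorants. Rescaling to create a small
parameter is a standard device. What we add is the short local argument of \S 4
and the observation in \S 3 that a bound for $\xi$ replaces all other estimates.

\section{\bf Multiple warped products}

Fix $\epsilon>0$ and integers $r\geq 1$, $d_1\geq 1$. Let $(M_1,h_1)$ be the unit
sphere $S^{d_1}$, whose Einstein constant is $\lambda_1=d_1-1$. For
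$2\leq i\leq r$ let $(M_i,h_i)$ be a complete connected manifold of dimension
$d_i$ with $\ric(h_i)=\lambda_ih_i$ and $\lambda_i>0$. It is compact by Myers'
theorem. On $(0,T)\times M_1\times\cdots\times M_r$ we look for solutions of
(\ref{soliton}) of the form
\begin{equation} \label{ansatz}
g=dt^2+\sum_{i=1}^r e^{2x_i(t)}h_i, \qquad u=-x_0(t).
\end{equation}
Put $d_0=1$ and
\[
V=\exp\Big(\sum_{j=0}^r d_jx_j\Big), \qquad
\xi=\frac{\dot V}{V}=\sum_{j=0}^r d_j\dot x_j, \qquad
G=\sum_{j=1}^r d_j\dot x_j^2 .
\]

By the standard formulas for warped products, $\ric(g)$ and $\hess(u)$ are
diagonal with respect to the splitting $\R\,\partial_t\oplus TM_1\oplus\cdots\oplus TM_r$.
On $\partial_t$ their eigenvalues are $-\sum_{j=1}^r d_j(\ddot x_j+\dot x_j^2)$ and
$-\ddot x_0$. On $TM_i$ they are
$\lambda_ie^{-2x_i}-\ddot x_i-\dot x_i\sum_{j=1}^r d_j\dot x_j$ and
$-\dot x_0\dot x_i$. Thus (\ref{soliton}) is equivalent to the tangential equations
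\begin{equation} \label{tang}
\ddot x_i+\xi\dot x_i=F_i:=\lambda_ie^{-2x_i}+\frac{\epsilon}{2}
\qquad (1\leq i\leq r)
\end{equation}
together with the normal equation
\begin{equation} \label{norm}
\dot\xi=\frac{\epsilon}{2}-G .
\end{equation}

Instead of imposing (\ref{norm}), we choose a constant $c>0$ and impose
\begin{equation} \label{cons}
\ddot x_0+\xi\dot x_0=F_0:=c+\epsilon x_0 .
\end{equation}
(This is the conservation law, and $-c$ is the constant $C$ of \cite{DW3}.) By
{\em the system} we mean (\ref{tang}) and (\ref{cons}). It is a smooth autonomous
differential equation for $(x,\dot x)$, defined on the whole of $\R^{2r+2}$.

\section{\bf Regular solutions of the equations}

Let $l_2,\dots,l_r$ be positive numbers. We call a solution of the system on
$(0,T)$ {\em regular}, with data $(c,l_2,\dots,l_r)$, if
\begin{equation} \label{regular}
x_0=a_0, \qquad x_1=\log t+a_1, \qquad x_i=\log l_i+a_i \quad (i\geq 2),
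\end{equation}
where, for small $t$, each $a_j$ is a convergent power series in $t^2$ with no
constant term. Such solutions will be constructed in \S 4. As $t\to 0$ they
satisfy
\begin{equation} \label{orders}
V=Kt^{d_1}(1+O(t^2)), \qquad \dot x_1=t^{-1}+O(t), \qquad \dot x_i=O(t) \quad (i\neq 1),
\end{equation}
with $K>0$, and $\dot\xi=-d_1t^{-2}+O(1)$.

\begin{lemma} \label{normal}
A regular solution satisfies $(\ref{norm})$, and hence solves $(\ref{soliton})$.
\end{lemma}

\begin{proof}
Let $S=\sum_{i=1}^r d_i\lambda_ie^{-2x_i}$. Multiply the equation for $x_i$ by
$d_i$, sum over $0\leq i\leq r$, and differentiate. This gives
\[
\ddot\xi+2\xi\dot\xi=\dot S+\epsilon\dot x_0 .
\]
Multiplying instead by $2d_i\dot x_i$ and summing over $1\leq i\leq r$ gives
\[
\dot G+2\xi G=-\dot S+\epsilon(\xi-\dot x_0).
\]
The sum of these identities says that $N=\dot\xi+G-\epsilon/2$ obeys
$\dot N+2\xi N=0$. So $V^2N$ is constant. As $t\to0$ we have $V\to 0$, while $N$
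is bounded because $G=d_1t^{-2}+O(1)$. Therefore $N=0$.
\end{proof}

\begin{lemma} \label{positive}
Along a regular solution, $\dot x_i>0$ for $0\leq i\leq r$.
\end{lemma}

\begin{proof}
The system reads $\frac{d}{dt}(V\dot x_i)=VF_i$, and by (\ref{orders}) each
$V\dot x_i$ has a non-negative limit at $t=0$. Hence $\dot x_i>0$ on every
interval $(0,t_1)$ on which $F_i>0$. For $i\geq 1$ we have $F_i>0$ throughout. The
function $F_0=c+\epsilon x_0$ starts at $c>0$ and, by what we have just seen,
increases for as long as it is positive. So it too is positive throughout.
\end{proof}

\section{\bf Long-time behaviour of the solutions}

\begin{prop} \label{global}
A regular solution extends to $(0,\infty)$. For every $t_0>0$ it satisfies
\begin{equation} \label{bound}
0<\dot x_i\leq\xi(t_0)+\frac{\epsilon}{2}\,(t-t_0)
\qquad (t\geq t_0,\ 0\leq i\leq r).
\end{equation}
\end{prop}

\begin{proof}
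Let $(0,T)$ be the maximal interval of existence and let $0<t_0<T$. Lemma
\ref{positive} gives $0<\dot x_i\leq\xi$, and Lemma \ref{normal} gives
$\dot\xi\leq\epsilon/2$. Thus (\ref{bound}) holds on $[t_0,T)$. If $T$ were finite,
$(x,\dot x)$ would stay in a compact subset of $\R^{2r+2}$ on $[t_0,T)$, and the
solution would continue past $T$.
\end{proof}

\section{\bf The solutions near the zero section}

It remains to construct regular solutions. Write $D=t\,\frac{d}{dt}$ and
\[
b=\sum_{j=0}^r d_jDa_j, \qquad \kappa_i=\frac{\lambda_i}{l_i^2}, \qquad
q=(\epsilon,c,\kappa_2,\dots,\kappa_r).
\]
Under the substitution (\ref{regular}) we have $t\xi=d_1+b$, so that
\[
t^2(\ddot x_i+\xi\dot x_i)=D^2x_i+(\lambda_1+b)Dx_i .
\]
Since $Dx_1=1+Da_1$, the system becomes $\Phi(a,q)=0$, where
\begin{equation} \label{Phi}
\begin{aligned}
\Phi_0&=D^2a_0+(\lambda_1+b)Da_0-t^2(c+\epsilon a_0),\\
\Phi_1&=D^2a_1+(\lambda_1+b)Da_1+b-\lambda_1(e^{-2a_1}-1)-\tfrac{\epsilon}{2}\,t^2,\\
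\Phi_i&=D^2a_i+(\lambda_1+b)Da_i-t^2\big(\kappa_ie^{-2a_i}+\tfrac{\epsilon}{2}\big)
\qquad (i\geq 2).
\end{aligned}
\end{equation}
These expressions make sense for all $q\in\R^{r+1}$. They vanish at $a=0$, $q=0$,
which corresponds to the flat metric on $\R^{d_1+1}$.

\begin{prop} \label{local}
There is a regular solution for each choice of data $(c,l_2,\dots,l_r)$. Near
$t=0$ the $a_j$ are smooth functions of $t^2$ and the data.
\end{prop}

\begin{proof}
Let $\B$ be the space of real power series $f=\sum_{k\geq1}f_kt^{2k}$ with
$\|f\|=\sum_k|f_k|<\infty$. It is a commutative Banach algebra without unit, and
$(f,z)\mapsto\sum_k f_kz^k$ is a smooth function on $\B\times(-1,1)$. Let $\B_2$ be
the Banach space of those $f\in\B$ for which the norm
$\|D^2f\|=\sum_k4k^2|f_k|$ is finite. The inclusion, $D$ and $D^2$ are bounded
maps $\B_2\to\B$. The map $f\mapsto e^{-2f}-1$ is smooth on $\B$, being given by an
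everywhere convergent power series. Hence (\ref{Phi}) defines a smooth map
\[
\Phi:\B_2^{\,r+1}\times\R^{r+1}\longrightarrow\B^{\,r+1}, \qquad \Phi(0,0)=0 .
\]

The derivative of $\Phi$ in $a$ at $(0,0)$ sends $\alpha$ to the vector with
components
\[
\begin{aligned}
&(D^2+\lambda_1D)\,\alpha_i &&\text{for } i\neq1,\\
&\big(D^2+(\lambda_1+d_1)D+2\lambda_1\big)\,\alpha_1+\sum_{j\neq1}d_jD\alpha_j
&&\text{for } i=1.
\end{aligned}
\]
As $\lambda_1\geq0$, each of the two second order operators here multiplies
$t^{2k}$ by a number which is at least $4k^2$. Each is therefore an isomorphism
$\B_2\to\B$. Solving first for the $\alpha_i$ with $i\neq1$ and then for
$\alpha_1$, we see that the derivative is an isomorphism. By the implicit function
theorem in Banach spaces (\cite{Di}, \S 10.2), there are balls $U\subset\R^{r+1}$
and $U'\subset\B_2^{\,r+1}$ about the origins such that, for each $q\in U$, the
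equation $\Phi(a,q)=0$ has exactly one solution $a^q\in U'$, and $q\mapsto a^q$ is
smooth.

Scaling removes the restriction $q\in U$. In (\ref{Phi}), $D$ is invariant under
dilations of $t$, and otherwise $t$ and $q$ occur only through $t^2q$. So if
$a(t)$ is a solution for $q$, then $a(\delta t)$ is a solution for $\delta^2q$.
Given any $q$, choose $\delta>0$ with $\delta^2q\in U$. Then
\[
t\longmapsto a^{\delta^2q}(t/\delta) \qquad (|t|<\delta)
\]
is the required solution for $q$. Its germ does not depend on $\delta$: the
substitution $t\mapsto\theta t$ with $0<\theta\leq1$ preserves $U'$, so
$a^{\theta^2p}(t)=a^p(\theta t)$ for $p\in U$ by uniqueness. Since one $\delta$
serves for all nearby $q$, the dependence on $q$ is smooth.
\end{proof}

We now pass to $M=\R^{d_1+1}\times M_2\times\cdots\times M_r$. Let $y$ be the
coordinate on $\R^{d_1+1}$, let $t=|y|$, and let $Z=\{y=0\}$ be the zero section.
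By Proposition \ref{global}, a regular solution defines $g$ and $u$ on
$M\setminus Z$.

\begin{prop} \label{complete}
The pair $(g,u)$ extends smoothly to $M$, and both $g$ and $\grad u$ are complete.
\end{prop}

\begin{proof}
From $|dy|^2=dt^2+t^2h_1$ and $t\,dt=\langle y,dy\rangle$ we obtain
\begin{equation} \label{cartesian}
g=e^{2a_1}|dy|^2+\frac{1-e^{2a_1}}{|y|^2}\,\langle y,dy\rangle^2
+\sum_{i=2}^r l_i^2e^{2a_i}h_i, \qquad u=-a_0 .
\end{equation}
Near $Z$, the function $u$ and all the coefficients of $g$ are convergent power
series in $|y|^2$. Along $Z$ we have $g=|dy|^2+\sum_{i\geq2}l_i^2h_i$. So $u$ is a
smooth function and $g$ is a smooth metric on $M$.

The function $t$ is proper on $M$ and $1$-Lipschitz with respect to $g$. Hence
closed bounded sets are compact, and $g$ is complete. By (\ref{bound}), the field
$\grad u=-\dot x_0\,\partial_t$ grows at most linearly in $t$. Its integral curves
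therefore stay in a compact set during any finite time, and it is complete.
\end{proof}

We have arrived at the theorem of Dancer and Wang, with the case $d_1=1$ of
\cite{BDGW} included.

\begin{thm} \label{mainthm}
Let $r\geq1$, $d_1\geq1$ and $\epsilon>0$, and let $(M_i,h_i)$, $2\leq i\leq r$, be
complete Einstein manifolds of positive scalar curvature. Then
$\R^{d_1+1}\times M_2\times\cdots\times M_r$ carries a family of smooth, complete,
nontrivial expanding gradient Ricci solitons with constant $\epsilon$, depending
smoothly on $r$ parameters $(c,l_2,\dots,l_r)\in(0,\infty)^r$. Up to isometries
preserving $\grad u$, each member of the family occurs for only finitely many
values of the parameters.
\end{thm}

\begin{proof}
Propositions \ref{local}, \ref{global} and \ref{complete} provide $(g,u)$.
Equation (\ref{soliton}) holds off $Z$ by Lemma \ref{normal}, and on $Z$ by
continuity. Smooth dependence on the parameters follows from Proposition
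\ref{local} and (\ref{cartesian}) near $Z$, and from smooth dependence on initial
conditions and parameters elsewhere.

By (\ref{cons}),
\[
\Delta u=-\ddot x_0-(\xi-\dot x_0)\dot x_0=\dot x_0^2-c-\epsilon x_0,
\]
which equals $-c$ on $Z$. In particular $\grad u$ is not a Killing field. By Lemma
\ref{positive}, $Z$ is exactly the zero set of $\grad u$. An isometry between two
members which preserves $\grad u$ thus preserves $Z$ and $c$. It also preserves
the set $\{\lambda_i/l_i^2\}$ of Ricci eigenvalues of the induced metric
$\sum_{i\geq2}l_i^2h_i$ on $Z$. This leaves finitely many possibilities for
$(l_2,\dots,l_r)$.
\end{proof}

\begin{rmk}
Rescaling a soliton changes $\epsilon$, so no parameter in Theorem \ref{mainthm}
is accounted for by homotheties. If $r\geq2$, none of the metrics is Einstein,
because along $Z$ the tensor $\hess(u)$ vanishes on $TZ$ but has trace $-c$.
\end{rmk}

\begin{rmk}
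For $d_1>1$ the existence proof applies without change when $\epsilon=0$, and
gives steady solitons as in \cite{DW2}. It also applies when $c=0$, if we set
$x_0=0$ and omit $\Phi_0$, and then gives complete Einstein metrics as in
B\"ohm's paper \cite{Bo}. The behaviour of the metrics at infinity played no part
above; for this we refer to \cite{DW3} and \cite{NW}.
\end{rmk}

\end{document}
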